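\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Binary quadratic forms and modular representations]
{An application of binary quadratic forms to modular representation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gilmer and Masbaum used Topological Quantum Field Theory to find the dimensions
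and formal characters of $p-1$ simple modules for the symplectic group
$\Sp(2g,K)$ in characteristic $p\geq 5$. We give a short elementary proof of
their formulae. Each module is obtained from seminvariants of $g$ binary
quadratic forms by dividing out the radical of a bilinear form, and its weight
multiplicities are then read off from $\SL(2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fix a prime $p\geq 5$ and an algebraically closed field $K$ of characteristic
$p$, and put $d=(p-1)/2$. The simple rational modules $L_p(\la)$ of the group
$\Sp(2g,K)$ are indexed by the dominant weights $\la$, that is, by the sums of
fundamental weights $\om_i=\ve_1+\dots+\ve_i$. We set $\om_0=0$.

Weyl's formula gives the character of $L_p(\la)$ when $\la$ lies in the
fundamental alcove. For fixed $p$ and arbitrary rank, closed formulae are known
only for special families of weights. The fundamental weights were treated by
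Premet and Suprunenko \cite{PS}, Gow \cite{G} and Foulle \cite{F2}. Gilmer and
Masbaum \cite{GM2} found a family of $p-1$ weights for which the dimension is
given by a formula of Verlinde type. Their modules come from Integral
$\SO(3)$-TQFT. The proof uses the irreducibility theorem and the dimension count
of \cite{GM1}, a clasper calculation showing that the Torelli group acts
trivially, and theorems of Mennicke, Steinberg, Carter--Lusztig and Premet. It
ends with a case by case search for the highest weights.

In this paper, we prove their formulae by working in a polynomial ring. Apart
from basic algebra, we need only two textbook facts, stated in
Section~\ref{sec2}. We begin with the dimension formula
\cite[Theorem~1.1]{GM2}.

\begin{thm}[Gilmer--Masbaum]\label{dim}
Let $g\geq 3$. For $0\leq c\leq d-1$ and $\ve\in\{0,1\}$, define
$\la=\la(c,\ve)$ by
\[
\la=\left\{\begin{array}{lll}
(d-1)\om_g & c=0,\ \ve=0 & (\text{Case I})\\
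(d-c-1)\om_g+c\,\om_{g-1} & c>0,\ \ve=0 & (\text{Case II})\\
(d-c-1)\om_g+(c-1)\om_{g-1}+\om_{g-2} & c>0,\ \ve=1 & (\text{Case III})\\
(d-2)\om_g+\om_{g-3} & c=0,\ \ve=1 & (\text{Case IV}).
\end{array}\right.
\]
Then $\dim L_p(\la)=\frac12\bigl(D_g^{(2c)}(p)+(-1)^\ve\delta_g^{(2c)}(p)\bigr)$,
where
\begin{align*}
D_g^{(2c)}(p)&=\Bigl(\frac p4\Bigr)^{g-1}\sum_{j=1}^d
 \Bigl(\sin\frac{\pi j(2c+1)}p\Bigr)\Bigl(\sin\frac{\pi j}p\Bigr)^{1-2g},\\
\delta_g^{(2c)}(p)&=(-1)^c\,\frac{4^{1-g}}p\sum_{j=1}^d
 \Bigl(\sin\frac{\pi j(2c+1)}p\Bigr)\Bigl(\sin\frac{\pi j}p\Bigr)
 \Bigl(\cos\frac{\pi j}p\Bigr)^{-2g}.
\end{align*}
\end{thm}

To state the character formula, let $C_p(g,c,\ve)$ be the set of sequences
$\sigma=(a_i,b_i,n_i)_{1\leq i\leq g}$ of nonnegative integers such that
$n_g=c$, $c+\sum a_i\equiv\ve\pmod 2$, and, with $n_0=0$,
\begin{gather}
a_i+b_i\leq d-1,\label{small}\\
|n_{i-1}-a_i|\leq n_i\leq\min(n_{i-1}+a_i,\ p-2-n_{i-1}-a_i)\label{adm}
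\end{gather}
for all $i$. These are the small admissible $p$-colorings of type $(c,\ve)$ of
the lollipop tree in \cite{GM2}. The $i$th stick has color $2a_i$, its loop has
color $a_i+b_i$, and the trunk has color $2n_i$ after the $i$th stick.
Condition (\ref{adm}) is admissibility along the trunk, while admissibility at
the loops follows from (\ref{small}). The next result is the description of the
weights given in \cite[Theorem~1.9]{GM2}.

\begin{thm}[Gilmer--Masbaum]\label{char}
For $\la=\la(c,\ve)$, the weights of $L_p(\la)$, listed with multiplicity, are
\[
w(\sigma)=\sum_{i=1}^g(d-1-a_i-2b_i)\,\ve_i,\qquad \sigma\in C_p(g,c,\ve).
\]
\end{thm}

\begin{rem}
Our proof of both theorems also covers $g=1$ in Cases I and II, and $g=2$ in
Cases I, II and III.
\end{rem}

The proof starts from the observation that $d-1=-\frac32$ in $K$. Now
$-\frac32\om_g$ is the highest weight of the constant polynomial in the
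oscillator representation of $\mathfrak{sp}(2g)$ on polynomials in $g$ triples
of variables. This action commutes with that of $\SL(2)$, each triple being the
coefficients of a binary quadratic form. We show that $L_p(\la)$ is a quotient
of a space of highest weight vectors for $\SL(2)$, and that its weight
multiplicities count direct summands for $\SL(2)$.

\begin{rem}
The methods have the following sources. The oscillator action belongs to the
theory of dual pairs of Howe \cite{H} and Kashiwara--Vergne \cite{KV}. With one
variable in place of each triple, it underlies the modules of dimension
$(p^g\pm1)/2$ of Zalesskii and Suprunenko \cite{ZS}. Lemma~\ref{span} is a form
of the first fundamental theorem of invariant theory; see \cite{GY} for
characteristic zero and \cite{DP} for positive characteristic. The count of
summands in Lemma~\ref{rank} is the rank one case of the modular Verlinde
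formula \cite{GeM,AP}. We prove both lemmas directly.

The idea of computing modular characters from a dual pair and the Verlinde
formula is due to Mathieu and Papadopoulo \cite{MP}, for $\GL(n)$. The closest
earlier work of this kind is that of Foulle \cite{F1} on the symplectic group.
His character formulae include those for the weights $s\om_g$ with $s\leq d-1$,
and hence Case~I. We compare that approach with ours in Section~\ref{sec5}.
\end{rem}

Section~\ref{sec2} sets up notation and states two lemmas about $\SL(2)$, which
are proved in Section~\ref{sec3}. Theorems~\ref{dim} and~\ref{char} are deduced
in Section~\ref{sec4}. Section~\ref{sec5}, on which nothing else depends,
contains an example and relates our result to the modules coming from TQFT.

\section{Two lemmas}\label{sec2}

Let $H=\SL(2,K)$ act on $K[X,Y]$ by linear substitutions, and let $V_m$ be the
space of forms of degree $m$. To keep the two groups apart, we refer to weights
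for $H$ as \emph{orders}; thus $X$ and $Y$ have orders $1$ and $-1$. Let
$U\subset H$ be the unipotent subgroup fixing $X$. A \emph{seminvariant of order
$m$} in a rational $H$-module is a vector of order $m$ fixed by $U$. Here are
the two facts that we quote.

\begin{itemize}
\item[(A)] For $0\leq m<p$, the module $V_m$ is simple, and for every rational
$H$-module $T$ the map $\phi\mapsto\phi(X^m)$ identifies $\Hom_H(V_m,T)$ with
the seminvariants of order $m$ in $T$ \cite[II.2.13, II.2.16]{J}. In particular,
seminvariants of order zero are $H$-invariant.
\item[(B)] (Curtis) If $\la$ is $p$-restricted, that is, $\la=\sum\la_i\om_i$
with $0\leq\la_i<p$, then $L_p(\la)$ is simple as a module over the Lie algebra
$\fg=\mathfrak{sp}(2g,K)$ \cite[II.3.15]{J}.
\end{itemize}

We use the basis $x=X^2$, $y=\sqrt2\,XY$, $z=Y^2$ of $V_2$. These vectors have
orders $2,0,-2$, and $U$ acts by
\[
x\mapsto x,\qquad y\mapsto y+tx,\qquad z\mapsto z+ty+\tfrac12t^2x\qquad(t\in K).
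\]
Take $g$ copies of this basis and form the $H$-algebra
\[
P=K[x_i,y_i,z_i : 1\leq i\leq g].
\]
For $k=(k_1,\dots,k_g)$, let $P_k$ be the space of polynomials of degree $k_i$
in the $i$th triple for all $i$, and let $S_k^c\subset P_k$ be the space of
seminvariants of order $2c$. We put $|k|=\sum k_i$, and write $k<p$ if all
$k_i<p$.

Direct substitution shows that $x_i$ and $J_{ij}=x_iy_j-x_jy_i$ are
seminvariants of order $2$, and that
\[
q_{ij}=y_iy_j-x_iz_j-z_ix_j,\qquad R_{ijl}=z_iJ_{jl}+z_jJ_{li}+z_lJ_{ij}
\]
are seminvariants of order $0$. Note that $R_{ijl}$ is the determinant of three
triples. A \emph{standard product of type $(c,\ve)$} is a monomial in the
$q_{ij}$ multiplied by
\begin{equation}\label{basic}
\begin{array}{ll}
x_{i_1}\cdots x_{i_c} & \text{if }\ve=0,\\
x_{i_1}\cdots x_{i_{c-1}}J_{ij} & \text{if }\ve=1\text{ and }c>0,\\
R_{ijl} & \text{if }\ve=1\text{ and }c=0,
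\end{array}
\end{equation}
where the indices are arbitrary. It is a seminvariant of order $2c$, and its
total degree is congruent to $c+\ve$ modulo $2$.

\begin{lem}\label{span}
If $k<p$ and $c\geq0$, then $S_k^c$ is spanned by standard products.
\end{lem}

We give $P$ and $K[X,Y]$ the usual symmetric bilinear form $\langle\ ,\ \rangle$
of a polynomial ring: distinct monomials are orthogonal, and a monomial paired
with itself gives the product of the factorials of its exponents. This form is
nondegenerate on $P_k$ for $k<p$, and on $V_m$ for $m<p$. Multiplication by a
variable is adjoint to differentiation in that variable, and a linear
substitution is adjoint to the transposed substitution. The vectors $x,y,z$ of
$V_2$ are orthogonal and of equal length, so in this basis $h\in H$ and $h^t$
have transposed matrices. Hence, on both $K[X,Y]$ and $P$,
\begin{equation}\label{contra}
\langle hf,f'\rangle=\langle f,h^tf'\rangle\qquad(h\in H).
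\end{equation}

Let $\Theta=\{\pi j/p : 1\leq j\leq d\}$. For $\theta\in\Theta$ put
$\tau=\exp(\sqrt{-1}\,\theta)$, so that $\tau^2$ is a primitive $p$th root of
unity. We regard the character of a finite-dimensional $H$-module as the
function $\sum_m r_m\tau^m$ on $\Theta$, where $r_m$ is the multiplicity of the
order $m$. The characters of $V_{2a}$ and of the $n$th symmetric power of $V_2$
are
\[
\chi_a=\frac{\sin(2a+1)\theta}{\sin\theta}\qquad\text{and}\qquad
s_n=\sum_{\substack{a+2b=n\\ a,b\geq0}}\chi_a .
\]
(The monomials of degree $n$ not divisible by $xz$ contribute $\chi_n$, and the
others contribute $s_{n-2}$.) The functions $\chi_0,\dots,\chi_{d-1}$ are
orthonormal for the pairing
\[
(\varphi,\psi)=\frac4p\sum_{\theta\in\Theta}
\varphi(\theta)\psi(\theta)\sin^2\theta ,
\]
because $\sum_{\theta\in\Theta}\cos2n\theta$ is $d$ if $p\mid n$ and $-\frac12$
otherwise.

\begin{lem}\label{rank}
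If $k<p$ and $0\leq c\leq d-1$, then the restriction of $\langle\ ,\ \rangle$ to
$S_k^c$ has rank $(s_{k_1}\cdots s_{k_g},\chi_c)$.
\end{lem}

\section{Results from invariant theory}\label{sec3}

Setting suitable triples equal maps the multilinear polynomials in $|k|$
triples, that is, $V_2^{\otimes|k|}$, onto $P_k$. If $k<p$, this map has an
$H$-linear section, obtained by averaging over a group of permutations of order
$k_1!\cdots k_g!$. Both proofs use this section.

\begin{proof}[Proof of Lemma~\ref{span}]
The section lifts every element of $S_k^c$ to a multilinear seminvariant, and
setting triples equal preserves standard products. So we may assume that
$k=(1,\dots,1)$. We argue by induction on $g$, the case $g=0$ being trivial.
Write $f\in S_k^c$ as
\[
f=f_xx_g+f_yy_g+f_zz_g .
\]
The coefficients are multilinear in the first $g-1$ triples and have orders
$2c-2$, $2c$ and $2c+2$. We remove them one at a time by subtracting standard
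products. We use the following identities, in which $i,j,l<g$ and each $*$ is a
polynomial in the first $g-1$ triples:
\begin{gather}
-q_{ig}=x_iz_g+*\,y_g+*\,x_g,\qquad
R_{ijg}=J_{ij}z_g+*\,y_g+*\,x_g,\label{id1}\\
J_{ig}=x_iy_g+*\,x_g,\qquad
x_iq_{jg}-x_jq_{ig}=J_{ij}y_g+*\,x_g,\label{id2}\\
-q_{ig}J_{jl}-q_{jg}J_{li}-q_{lg}J_{ij}=R_{ijl}\,x_g.\label{id3}
\end{gather}

Since $f$ is fixed by $U$, so is $f_z$. By induction, $f_z$ is a combination of
standard products, and each has a factor $x_i$ or $J_{ij}$ because the order is
positive. In each of them replace one factor $x_i$ by $-q_{ig}$ or, if there is
no such factor, replace $J_{ij}$ by $R_{ijg}$. By (\ref{id1}), we obtain a
combination of standard products in $S_k^c$ in which $z_g$ has coefficient
$f_z$. After subtracting it, we may assume $f_z=0$.

Now $f_y$ is fixed by $U$. If $c=0$, then $f$ is $H$-invariant by (A). It is
thus fixed by the substitution $x\leftrightarrow z$, $y\mapsto-y$, which forces
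$f_x=0$. Then $U$-invariance of $f_yy_g$ forces $f_y=0$, and we are done. If
$c>0$, write $f_y$ as a combination of standard products. In each of them
replace $J_{ij}$ by $x_iq_{jg}-x_jq_{ig}$ or, if there is no factor $J_{ij}$,
replace one factor $x_i$ by $J_{ig}$. By (\ref{id2}), subtracting the result
leaves us with $f_y=f_z=0$.

Finally $f=f_xx_g$, and $f_x$ is a seminvariant of order $2c-2\geq0$, hence a
combination of standard products. A standard product times $x_g$ is standard
unless it has a factor $R_{ijl}$, and in that case (\ref{id3}) rewrites it as a
combination of standard products.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rank}]
We first decompose $P_k$. Let $\nu$ be the element of the Lie algebra of $U$
which acts on $K[X,Y]$ as $X\partial_Y$. It raises orders by $2$, and $\nu^p=0$.
Call a finite-dimensional $H$-module \emph{negligible} if it is free over
$K[\nu]/(\nu^p)$. The module $V_{p-1}$ is negligible, being generated by
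$Y^{p-1}$. If $N$ is negligible, then so are its direct summands, and so is
$V_1\otimes N$, which over $K[\nu]$ is an extension of $N$ by $N$. Moreover, $N$
has a free basis consisting of vectors of definite order. So its character is a
multiple of $1+\tau^2+\dots+\tau^{2p-2}$ and vanishes on $\Theta$.

For $1\leq m\leq p-2$ we have $V_1\otimes V_m\cong V_{m+1}\oplus V_{m-1}$.
Indeed, multiplication $V_1\otimes V_m\to V_{m+1}$ has kernel
$(X\otimes Y-Y\otimes X)V_{m-1}$ and is split by
$f\mapsto(X\otimes\partial_Xf+Y\otimes\partial_Yf)/(m+1)$. By induction, every
tensor power of $V_1$ is a direct sum of a negligible module and modules $V_m$
with $m\leq p-2$. Now $P_k$ is a summand of $V_2^{\otimes|k|}$, hence of
$V_1^{\otimes2|k|}$, and all its orders are even. By the Krull--Schmidt theorem,
\[
P_k\cong N\oplus\bigoplus_{a=0}^{d-1}V_{2a}^{\oplus m_a}
\]
with $N$ negligible. Taking characters gives
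$m_c=(s_{k_1}\cdots s_{k_g},\chi_c)$.

It remains to see that the rank in question is $m_c$. Put $V=V_{2c}$. By (A), we
may identify $S_k^c$ with $\Hom_H(V,P_k)$. The forms on $V$ and $P_k$ are
nondegenerate and satisfy (\ref{contra}), so taking adjoints is a bijection
$\psi\mapsto\psi^*$ from $\Hom_H(V,P_k)$ to $\Hom_H(P_k,V)$. By Schur's lemma
$\psi^*\phi$ is a scalar, and
\[
\langle\phi(X^{2c}),\psi(X^{2c})\rangle=(2c)!\;\psi^*\phi .
\]
Thus we want the rank of the composition pairing
\[
\Hom_H(T,V)\times\Hom_H(V,T)\to K
\]
for $T=P_k$. This rank is additive over direct sums in $T$. It is $1$ for $T=V$.
It is $0$ if $V$ is not a direct summand of $T$, since a nonzero composite would
split off a copy of $V$. As $V$ is not negligible, the rank for $P_k$ is $m_c$.
\end{proof}

\section{Proof of Theorems~\ref{dim} and~\ref{char}}\label{sec4}

Fix $c$ and $\ve$, and let $\la=\la(c,\ve)$. Both theorems follow from one
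formula for the weight multiplicities.

\begin{prop}\label{mult}
The multiplicity of the weight $\sum_i(d-1-k_i)\ve_i$ in $L_p(\la)$ is
$(s_{k_1}\cdots s_{k_g},\chi_c)$ if $0\leq k_i\leq p-3$ for all $i$ and
$|k|\equiv c+\ve\pmod2$. It is zero otherwise.
\end{prop}

We prove this in four steps.

\medskip\noindent{\bf Step 1. The action of $\fg$ on $P$.}
Consider multiplication by $q_{ij}$, together with the operators
\begin{align*}
\Delta_{ij}&=\partial_{y_i}\partial_{y_j}-\partial_{x_i}\partial_{z_j}
 -\partial_{z_i}\partial_{x_j},\\
E_{ij}&=x_i\partial_{x_j}+y_i\partial_{y_j}+z_i\partial_{z_j}
 +\tfrac32\delta_{ij}.
\end{align*}
They satisfy the familiar relations
\begin{align*}
[E_{ij},E_{lm}]&=\delta_{jl}E_{im}-\delta_{im}E_{lj},\\
[E_{ij},q_{lm}]&=\delta_{jl}q_{im}+\delta_{jm}q_{il},\\
[E_{ij},\Delta_{lm}]&=-\delta_{il}\Delta_{jm}-\delta_{im}\Delta_{jl},\\
[\Delta_{ij},q_{lm}]&=\delta_{il}E_{mj}+\delta_{im}E_{lj}
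 +\delta_{jl}E_{mi}+\delta_{jm}E_{li}.
\end{align*}
These say that, for $B$ and $C$ symmetric,
\[
\begin{bmatrix}A&B\\C&-A^t\end{bmatrix}\longmapsto
\sum_{i,j}\bigl(-A_{ij}E_{ji}+\tfrac12B_{ij}\Delta_{ij}
-\tfrac12C_{ij}q_{ij}\bigr)
\]
is a representation of $\fg$ on $P$. It commutes with $H$. This is clear for
$E_{ij}$ and $q_{ij}$. Conjugation by $h\in H$ takes a constant coefficient
operator $f(\partial)$ to $((h^t)^{-1}f)(\partial)$, so it fixes
$\Delta_{ij}=q_{ij}(\partial)$ as well. Also, $\Delta_{ij}$ is adjoint to
$q_{ij}$, and $E_{ij}$ to $E_{ji}$.

Grade $P$ by the weight lattice, giving $P_k$ the weight $\sum_i(d-1-k_i)\ve_i$.
Since $d-1=-\frac32$ in $K$, the diagonal matrices in $\fg$ act on $P_k$ by this
weight. Each root vector shifts the grading by its root. The positive root
vectors act as multiples of the $\Delta_{ij}$ and of the $E_{ji}$ with $j>i$.

\medskip\noindent{\bf Step 2. A model for $L_p(\la)$.}
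In the three cases of (\ref{basic}), put respectively
\[
v=x_g^c,\qquad v=x_g^{c-1}J_{g-1,g},\qquad v=R_{g-2,g-1,g}.
\]
Then $v$ has weight $\la$, and $\langle v,v\rangle$ is $c!$, $(c+1)(c-1)!$ or
$6$, which is nonzero in $K$. Clearly $E_{ji}v=0$ for $j>i$. Also
$\Delta_{ij}v=0$. In the first two cases, this is because $v$ is free of the
$z$'s and at most linear in the $y$'s. In the third, $\Delta_{ij}v$ is an
$H$-invariant of degree one, hence zero.

So $M=\CU(\fg)v$ is a graded module of highest weight $\la$, and its weight
space $M_\la$ is $Kv$ by the Poincar\'e--Birkhoff--Witt theorem. Let $\rad M$ be
the radical of the form restricted to $M$. It is a graded submodule, since the
$P_k$ are mutually orthogonal and our operators are closed under taking
adjoints. It does not contain $v$. Any proper graded submodule $M'$ has
$M'_\la=0$, so it is orthogonal to $v$ and therefore, by adjointness, to all of
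$M$. Hence $M/\rad M$ is simple as a graded $\fg$-module.

The same holds for $L_p(\la)$ by (B), since $\la$ is $p$-restricted. Both
modules are graded quotients of the Verma module
$\CU(\fg)\otimes_{\CU(\fb)}K_\la$, where $\fb$ is the Borel subalgebra. This
Verma module is generated by its one-dimensional component of weight $\la$, so
it has only one maximal graded submodule. We conclude that, as graded modules,
\begin{equation}\label{model}
L_p(\la)\cong M/\rad M .
\end{equation}

\medskip\noindent{\bf Step 3. $M$ contains all standard products of type
$(c,\ve)$.}
As $M$ is stable under multiplication by the $q_{ij}$, it is enough to treat the
products (\ref{basic}). These have the same total degree $r$ as $v$, and $r<p$.
Let $M^r$ be the part of $M$ of total degree $r$. For $i\neq j$, the
substitution that adds $t$ times the $i$th triple to the $j$th acts in degree
$r$ as $\sum_{n\leq r}t^nE_{ij}^n/n!$, so it preserves $M^r$. Multiplying a
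triple by any scalar also preserves $M^r$, since $M$ is graded. Every square
matrix is a product of elementary and diagonal matrices, so $M^r$ is stable
under all linear substitutions of the triples.

Extend the notation $x_i$, $J_{ij}$, $R_{ijl}$ multilinearly to indices
$\xi,\eta,\zeta\in K^g$. We have just shown that $M$ contains, according to the
case, all of the $x_\xi^c$, all of the $x_\xi^{c-1}J_{\eta\xi}$, or all of the
$R_{\xi\eta\zeta}$. This settles the third case. It also settles the first,
because for $n<p$ the $n$th powers of linear forms span the forms of degree $n$.
In the second case, replace $\xi$ by $\xi+t\zeta$ and take the coefficient of
$t$. This gives
\[
(c-1)\,x_\xi^{c-2}x_\zeta J_{\eta\xi}+x_\xi^{c-1}J_{\eta\zeta}\in M .
\]
Subtract the same expression with $\eta$ and $\zeta$ exchanged. Since
$x_\zeta J_{\eta\xi}-x_\eta J_{\zeta\xi}=x_\xi J_{\eta\zeta}$, the result is
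$(c+1)x_\xi^{c-1}J_{\eta\zeta}$. As $c+1\neq0$ in $K$, we finish as in the first
case.

\medskip\noindent{\bf Step 4. The multiplicities.}
By (\ref{model}), the multiplicity of $\sum_i(d-1-k_i)\ve_i$ in $L_p(\la)$ is
the rank of the form on $M\cap P_k$. In particular, all coordinates of weights
of $L_p(\la)$ are at most $d-1$. The Weyl group contains $-1$, so they are also
at least $1-d$. Thus only those $k$ with $0\leq k_i\leq 2d-2=p-3$ contribute.

The action of $\fg$ commutes with $H$ and preserves the parity of the total
degree. So $M\cap P_k$ lies in $S_k^c$, and is zero unless
$|k|\equiv c+\ve\pmod 2$. If this congruence holds and $k<p$, then
$M\cap P_k=S_k^c$ by Lemma~\ref{span} and Step~3. Now Lemma~\ref{rank} gives
Proposition~\ref{mult}.\qed

\begin{proof}[Proof of Theorem~\ref{dim}]
We have $\sum_{n\geq0}s_nt^n=1/Q(t)$, where
\[
Q(t)=(1-t)(1-\tau^2t)(1-\tau^{-2}t).
\]
The roots of $Q$ are distinct $p$th roots of unity, so $G(t)=(1-t^p)/Q(t)$ is a
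polynomial of degree $p-3$. It agrees with $1/Q(t)$ modulo $t^p$. Therefore
\[
G(t)=\sum_{n=0}^{p-3}s_nt^n,\qquad G(1)=\frac p{4\sin^2\theta},\qquad
G(-1)=\frac1{4\cos^2\theta}.
\]
Sum the multiplicities in Proposition~\ref{mult}, imposing the parity condition
by the factor $\frac12(1+(-1)^{c+\ve+|k|})$. We get
\[
\dim L_p(\la)=\tfrac12\bigl(G(1)^g,\chi_c\bigr)
+\tfrac12(-1)^{c+\ve}\bigl(G(-1)^g,\chi_c\bigr).
\]
By the definition of the pairing, $(G(1)^g,\chi_c)=D_g^{(2c)}(p)$ and
$(-1)^c(G(-1)^g,\chi_c)=\delta_g^{(2c)}(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
On $\Theta$ we have $\chi_{p-1-a}=-\chi_a$, and in particular $\chi_d=0$. For
$m\leq p-3$, the terms with $a\geq p-1-m$ in the sum $s_m=\sum_{a+2b=m}\chi_a$
therefore cancel, leaving
\[
s_m=\sum_{\substack{a+2b=m\\ a+b\leq d-1}}\chi_a .
\]
Similarly, for $0\leq n,a\leq d-1$, the terms with $n'\geq p-1-n-a$ cancel in
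the Clebsch--Gordan identity $\chi_n\chi_a=\sum_{n'=|n-a|}^{n+a}\chi_{n'}$,
leaving
\[
\chi_n\chi_a=\sum_{n'=|n-a|}^{\min(n+a,\;p-2-n-a)}\chi_{n'} .
\]
Here every $n'$ is again at most $d-1$. Start from $\chi_0=1$ and multiply by
$s_{k_1},\dots,s_{k_g}$ in turn, using these two rules. By orthonormality,
$(s_{k_1}\cdots s_{k_g},\chi_c)$ is the number of sequences $(a_i,b_i,n_i)$
satisfying (\ref{small}) and (\ref{adm}) with $n_g=c$ and $a_i+2b_i=k_i$.
Condition (\ref{small}) implies $a_i+2b_i\leq p-3$, and
$|k|\equiv\sum a_i\pmod2$. So the theorem follows from Proposition~\ref{mult}.
\end{proof}

\section{Further Comments}\label{sec5}

\begin{ex}
Take $g=2$ in Case I and $k=(2,2)$. The space $S_k^0$ has basis $q_{11}q_{22}$,
$q_{12}^2$, with Gram matrix
$\left[\begin{smallmatrix}36&12\\12&24\end{smallmatrix}\right]$ of determinant
$720$. The rank is $1$ for $p=5$ and $2$ for $p=7$. These are the multiplicities
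of the zero weight in $L_5(\om_2)$ and $L_7(2\om_2)$, which have dimensions $5$
and $14$.
\end{ex}

Another dual pair could be used, along the lines of \cite{MP,F1}. Adamovich and
Rybnikov \cite{AR} pair $\Sp(2g,K)$ with $\Sp(p-3,K)$ in an exterior algebra.
The weights in Cases I--IV then correspond to the weights $0$, $\om_c$,
$\om_1+\om_c$ and $3\om_1$ of the second group, which are the ones inside its
fundamental alcove. That route needs the duality theorem, the theory of tilting
modules, and the modular Verlinde formula in rank $(p-3)/2$. Its answer must
then be converted into the rank one sums of Theorems~\ref{dim} and~\ref{char}.
The oscillator representation avoids all of this, because the commuting group is
$\SL(2)$ for every $p$.

Gilmer and Masbaum also identify $L_p(\la)$ with a module
$\widetilde F_p(g,c,\ve)$ defined through TQFT \cite[Theorem~1.9(i)]{GM2}. That
statement is about TQFT and so needs input from it. The input is that
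$\widetilde F_p(g,c,\ve)$ is simple with $p$-restricted highest weight, and that
its weights are congruent modulo $p-1$ to the $w(\sigma)$
\cite[Theorem~1.8, Corollary~2.2]{GM2}. Given this, the identification follows
from the next proposition, without the case analysis of \cite[\S4]{GM2}. The
last step of the proof is taken from there.

\begin{prop}
Let $g\geq3$ and let $\mu$ be $p$-restricted. Suppose that the multiset of
weights of $L_p(\mu)$ agrees modulo $p-1$ with that of the $w(\sigma)$,
$\sigma\in C_p(g,c,\ve)$. Then $\mu=\la(c,\ve)$.
\end{prop}

\begin{proof}
The $w(\sigma)$ lie in the cube $[1-d,d-1]^g$, and $p-1=2d$. So no weight of
$L_p(\mu)$ has first coordinate $d$. The root vectors for the simple roots and
their negatives generate $\fg$, and they change the first coordinate by at most
one. Hence the weight spaces with first coordinate less than $d$ span a
$\fg$-submodule. It is nonzero by Weyl group symmetry, so by (B) it is all of
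$L_p(\mu)$. By symmetry again, all weights of $L_p(\mu)$ lie in the cube.
Reduction modulo $2d$ is injective on the cube, so Theorem~\ref{char} shows that
$L_p(\mu)$ and $L_p(\la(c,\ve))$ have the same character.
\end{proof}

\end{document}
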